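\documentclass[twocolumn,amsmath,amssymb,aps,prd,nofootinbib,eqsecnum]{revtex4}
\newcommand{\cC}{{\cal C}}
\begin{document}

\title{Threshold pion mass and chiral-limit height of the kurtosis peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pion mass dependence of the peak in the quark number kurtosis, and of the dip in the inverse compressibility, is derived analytically in the Polyakov--quark--meson model with meson fluctuations. The calculation is controlled by a loop-counting parameter $\epsilon$, equal to $3/N_c$ in the quark--meson model, and does not truncate the dependence on the chemical potential. If the mean-field kurtosis falls with temperature just below the chiral transition, the peak is created by fluctuations alone. It then exists only below a threshold pion mass, which we obtain in closed form. The threshold scales as $\epsilon^{5/6}$ and lies far outside the $O(4)$ scaling window, $m_\pi\lesssim\epsilon^{3/2}$. Between these scales the excess height of the peak falls as $1/m_\pi$. In the chiral limit the peak exceeds the mean-field jump by a universal factor that survives as $\epsilon\to0$. For $O(N)$ symmetry this factor is $1+16/(\pi^2N)+O(N^{-2})$.
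\end{abstract}

\maketitle

\section{Introduction}

Fluctuations of the net quark number are among the few observables of hot QCD that are accessible both on the lattice and in heavy-ion collisions. The ratio $R_{4,2}$ of the fourth to the second cumulant, called the kurtosis, falls from 9 in a hadron gas to $6/\pi^2$ in a gas of massless quarks \cite{EKR}. What happens in between depends on the quark masses.

Stoki\'c, Friman and Redlich \cite{SFR} studied this dependence numerically in the Polyakov--quark--meson (PQM) model \cite{SPW}, in the mean-field approximation. For light pions they found a peak in $R_{4,2}$ and a dip in the Taylor-expanded inverse compressibility $R_\kappa$. Both vanished for heavy pions, and both were attributed to $O(4)$ dynamics.

Later work revised this picture. The sharpness of the peak was traced to the omission of the quark vacuum term. With that term, the mean-field kurtosis has a finite jump in the chiral limit \cite{vac}. In a functional renormalization group (FRG) calculation the peak appears only below the physical pion mass \cite{FRG}, and lattice QCD shows none at the physical point \cite{lat}. A separate enhancement, at the deconfinement critical point of very heavy quarks \cite{heavy}, is not our subject.

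The best analytic description so far is $O(4)$ scaling \cite{FKRS,EK}. It gives the shape of the cusp in the chiral limit. It does not give the height, which belongs to the regular part of the pressure because the exponent $\alpha$ is negative. Nor does it apply outside the scaling window, which functional calculations find to be small \cite{soft}. The height of the peak and the pion mass at which it disappears have thus been known only from numerical solutions of truncated equations.

In this letter we derive both in a controlled expansion, and do the same for the dip of $R_\kappa$. The main results are the peak position and height (\ref{peak}), the threshold (\ref{thr}) and the chiral-limit factor (\ref{KN}).

Our tools are established. Dimensional reduction with many fermion species, and the resulting narrow critical region, were discussed by Kogut, Stephanov and Strouthos \cite{KSS}. Scaling violations in chiral models were studied for the order parameter in Ref.~\cite{ATFR}. The zero-field specific heat of three-dimensional $\phi^4$ theory, including its fluctuation-induced background, is treated in Refs.~\cite{BB,SLD}, and the $1/N$ expansion in Refs.~\cite{BW,Ma,AH}. What we add is the competition between fluctuations, explicit symmetry breaking and the smooth background, which decides whether a peak exists. The constant in Eq.~(\ref{KN}) is implicit in the $1/N$ free energy, but we know of no earlier use of it for cumulants.

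\section{The chiral model}

We start from the two-flavor Lagrangian \cite{SPW}
\begin{align}
{\cal L}={}&\bar q\,[\,i\gamma^\mu D_\mu-g(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)\,]\,q+\tfrac12(\partial_\mu\phi)^2\nonumber\\
&-\tfrac{\lambda}{4}(\phi^2-v^2)^2+h_0\sigma-{\cal U}(\ell,\ell^*),
\end{align}
with $\phi=(\sigma,\vec\pi)$. The pion mass is varied through $h_0=f_\pi m_\pi^2$ alone. The Polyakov loop $\ell$ is a local field, and ${\cal U}$ may be any smooth $Z(3)$-symmetric potential. Setting $\ell=1$ and dropping ${\cal U}$ gives the quark--meson (QM) model. In meson loops we let $\phi$ have $N$ components, the physical value being $N=4$.

Integrating out the quarks, with the vacuum term included, gives an action $S[\phi,\ell,\ell^*]$. We weight configurations with $e^{-S/\epsilon}$, so that $\epsilon$ counts boson loops, and write $p$ for $\epsilon$ times the pressure. The physical model has $\epsilon=1$, and mean-field theory is the limit $\epsilon\to0$. In the QM model the scaling $g^2\propto\lambda\propto1/N_c$, $v^2\propto N_c$ realizes $\epsilon=3/N_c$.

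We work at fixed $\mu/T$, where $\mu$ is the quark chemical potential. We assume that the mean-field transition at $h_0=0$ is an ordinary second-order one, and that all modes other than the static part of $\phi$ are massive there. These modes can then be integrated out \cite{DR}, leaving
\begin{align}\label{S3}
\frac{S_3}{\epsilon}=\frac1{\epsilon T}\int d^3x\,\Big[&\Omega_0+\tfrac12(\nabla\phi)^2+\tfrac r2\phi^2+\tfrac u4(\phi^2)^2\nonumber\\
&-h\sigma+\tfrac w6(\phi^2)^3+\dots\Big].
\end{align}
Here $\phi$ has been rescaled to make the gradient term canonical. All coefficients are analytic in $T$ and $\mu^2$, and $u>0$ and $dr/dT>0$ near the critical temperature $T_c$.

To leading order in $\epsilon$ the coefficients follow from the quark loop:
\begin{align}
Z&=1+2N_fg^2J_2,\qquad h=h_0/\sqrt Z,\nonumber\\
Zr&=-\lambda v^2-4N_fg^2J_1,\\
Z^2u&=\lambda+4N_fg^4J_2-\tfrac12\rho_i(H^{-1})_{ij}\rho_j,\nonumber
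\end{align}
where
\begin{equation}
J_m=\sum_{c}T\sum_n\int\!\frac{d^3k}{(2\pi)^3}\,\frac1{[(\omega_n+T\theta_c-i\mu)^2+k^2]^{m}} .
\end{equation}
The $\omega_n$ are fermionic Matsubara frequencies, and the $e^{i\theta_c}$ are the eigenvalues of the Polyakov line at the stationary point with $\phi=0$. The last term in $u$ is Polyakov-loop exchange. In it, $\rho_i$ is the gradient of $Zr$ and $H$ the Hessian of the potential, both with respect to $(\ell,\ell^*)$. Ultraviolet divergences are absorbed in $\lambda$, $v^2$ and the vacuum normalization of $\phi$.

Loops of the massive modes change these coefficients by analytic terms of order $\epsilon$. We regard such terms as included, and measure $r$ from its value at the true critical point.

Three scales will appear throughout:
\begin{equation}\label{scales}
M^2=-2r,\quad b=\frac{\epsilon uT}{2\pi},\quad a=\sqrt{\frac{2u}{Z}}\,f_\pi m_\pi^2 .
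\end{equation}
Below $T_c$, $M\propto(T_c-T)^{1/2}$ is the tree-level sigma screening mass in the chiral limit. The mass $b$ measures the strength of fluctuations, and $a=\sqrt{2u}\,h$ that of explicit symmetry breaking.

Let $p_3$ be the pressure of the theory (\ref{S3}) without $\Omega_0$, $w$ and the higher operators, and define
\begin{equation}
\cC=2u\,\partial_r^2p_3 .
\end{equation}
This theory is superrenormalizable. Its divergences only shift $r$ and add terms at most linear in $r$ to $p_3$, so $\cC$ is finite. The rescaling $\phi\to\sqrt{\epsilon T}\phi$ and dimensional analysis then show that, for given $N$, $\cC$ is a universal function of $r/b^2$ and $a/b^3$.

Fluctuations are nonperturbative in the Ginzburg region $|r|\lesssim b^2$, $a\lesssim b^3$. The $O(4)$ scaling window lies inside this region, and is therefore confined to $m_\pi\lesssim\epsilon^{3/2}$.

\section{Kurtosis and compressibility near the chiral transition}

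With $c_n=T^{n-4}\partial_\mu^np|_{\mu=0}$, $n_q=\partial_\mu p$ and $\chi_q=\partial_\mu^2p$, the observables of Ref.~\cite{SFR} are
\begin{equation}
R_{4,2}=\frac{c_4}{c_2},\qquad R_\kappa=\frac{n_q}{\mu\chi_q}.
\end{equation}
We treat them together. Let $Y$ denote either $R_{4,2}$ or $1/R_\kappa$ at fixed $\mu/T$. By a peak we mean a local maximum of $Y(T)$ in a small neighborhood of $T_c$ that does not depend on $\epsilon$.

In mean-field theory and in the chiral limit, $p=-\Omega_0$ above $T_c$, while below $T_c$
\begin{equation}\label{pmf}
p=-\Omega_0+\frac{r^2}{4u}+\frac{wr^3}{6u^3}+O(r^4).
\end{equation}
Differentiation gives
\begin{equation}\label{mf}
Y=Y_0+\Delta\,[\,1-sM^2+O(M^4)\,],
\end{equation}
where $Y_0$ is the value just above $T_c$. The jumps of the two observables are
\begin{equation}\label{jump}
\Delta_{4,2}=\frac{3(\partial_\mu^2r)^2}{2u\,c_2},\qquad
\Delta_\kappa=\frac{\mu(\partial_\mu r)^2}{2u\,n_q}.
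\end{equation}
Equation (\ref{mf}) defines the slope $s$, a mean-field quantity that can have either sign. For $s<0$ the observable keeps rising as the system is cooled below the jump. We assume $\Delta>0$ and $s\neq0$.

We now restore fluctuations and the pion mass. For $r<0$, the loop expansion of $p+\Omega_0$ is $M^4/u$ times a series, up to logarithms, in
\begin{equation}
x=\frac bM,\qquad y=\frac a{M^3},\qquad\frac{M^2}{T^2}.
\end{equation}
Powers of $x$ count loops in the theory (\ref{S3}), and powers of $M^2/T^2$ count insertions of higher operators.

A derivative that acts on $r$ removes a factor $M^2$, whereas one that acts on any other coefficient does not. Both $c_4=12\,\partial^2p/\partial(\mu^2)^2|_{\mu=0}$ and $\chi_q$ contain at most two derivatives with respect to $r$. The denominators $c_2$ and $n_q$ contain at most one. Hence the part of $Y$ without a factor $M^2/T^2$ is $Y_0+\Delta\,\cC$. The term linear in $M^2$ at $x=y=0$ is the one in Eq.~(\ref{mf}). Therefore
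\begin{align}\label{master}
Y&=Y_0+\Delta\,[\,\cC-sM^2+\delta\,],\\
\delta&=O\big((x+y)M^2/T^2,\;M^4/T^4\big).\nonumber
\end{align}
In the Ginzburg region all loops must be kept in $\cC$. The same counting then gives $Y=Y_0+\Delta\,\cC$ up to terms of order $\epsilon^2$, apart from logarithms.

We first compute $\cC$ for small $x$ and $y$. Expanding around the classical minimum $\sigma_0^2=M^2/2u$, the tree-level pressure is
\begin{equation}
2u\,p_3^{(0)}=\frac{M^4}8+aM+\frac{a^2}{2M^2}+O(a^3).
\end{equation}
The screening masses obey $M_\pi^2=a/M+O(a^2)$ and $M_\sigma^2=M^2+3M_\pi^2$. Each mode of mass $m$ contributes $\epsilon Tm^3/12\pi$ at one loop, so that
\begin{equation}
2u\,p_3^{(1)}=\frac b3\Big[M^3+\frac92a+(N-1)\Big(\frac aM\Big)^{3/2}+O(a^2)\Big].
\end{equation}

At two loops and $a=0$, dimensional analysis allows only $b^2M^2$ and $b^2M^2\ln(M/Q)$, where $Q$ is the renormalization scale. The first term is linear in $r$ and drops out of $\cC$. The second must cancel the $Q$ dependence of $r^2/4u$. Using the known running $dr/d\ln Q=(N+2)b^2/2$ \cite{DR}, we find
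\begin{equation}
2u\,p_3^{(2)}=-\frac{N+2}4\,b^2M^2\ln\frac MQ+\dots
\end{equation}
No term linear in $M_\pi$ occurs, because the leading nonanalytic contribution of Goldstone bosons in three dimensions is of order $h^{3/2}$ \cite{HL}.

Since $\partial_r^2M^n=n(n-2)M^{n-4}$, these expressions give
\begin{align}\label{C}
\cC={}&1+x-y-\tfrac12(N+2)x^2+4y^2\nonumber\\
&+\tfrac74(N-1)xy^{3/2}+\dots,
\end{align}
up to terms of third order in $x$ and $y$. At $y=0$ this is the standard zero-field series \cite{SLD}.

To first order in the three small quantities, Eq.~(\ref{master}) becomes $Y=Y_0+\Delta(1+\Phi)$ with
\begin{equation}\label{Phi}
\Phi(M)=\frac bM-\frac a{M^3}-sM^2 .
\end{equation}
Sigma fluctuations raise $Y$ as $T_c$ is approached from below, and the pion mass cuts off this rise. The derivative is $\Phi'=[3a-G(M)]/M^4$, where $G(M)=bM^2+2sM^5$. A maximum thus occurs where $G$ crosses $3a$ from below. Its position $M_p$ and its height are given by
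\begin{equation}\label{peak}
3a=bM_p^2+2sM_p^5,\qquad
\Phi_p=\frac{2b}{3M_p}-\frac53sM_p^2,
\end{equation}
where $M_p$ is the smallest positive root. For $b^3\ll a\ll T^3$ this root satisfies $b\ll M_p\ll T$ and $y=x/3+2sM_p^2/3\ll1$, so the expansion is consistent. Since $d\Phi_p/da=-M_p^{-3}$, the height decreases strictly with the pion mass.

In this range of $a$ there is no other peak. For $|r|\lesssim a^{2/3}$ the loops are small and $\cC\simeq(1+h/2u\sigma^3)^{-1}$, where $r\sigma+u\sigma^3=h$. This function decreases with $r$ at a rate of order $a^{-2/3}$, much faster than the background varies. For $r\gg a^{2/3}$ one has $\cC\simeq a^2/r^3+Nb/(4\sqrt r)$. This is decreasing and convex, so together with a smooth background it can produce only a minimum.

For $a\lesssim b^3$ a peak always exists. At fixed $a/b^3$, the function $\cC$ tends to zero as $r\to\infty$. As $r\to-\infty$ it tends to 1 from above, by Eq.~(\ref{C}). It therefore has a maximum larger than 1, at $|r|=O(b^2)$, where the background term is negligible.

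Consider now the case $s<0$. For $b=0$ the function $\Phi$ is monotonic, so mean-field theory has no peak near $T_c$ for any $m_\pi>0$. For $b>0$ the function $G$ has a single maximum, at $M_*^3=b/(5|s|)$, where it equals $3bM_*^2/5$. Equation (\ref{peak}) then has a solution if and only if $a\le a_*$, with
\begin{equation}
a_*=(b/5)^{5/3}\,|s|^{-2/3}.
\end{equation}
For $a<a_*$ the peak is accompanied by a minimum at lower temperature, and the two merge at $a=a_*$. By Eq.~(\ref{scales}), the peak exists for $m_\pi<m_\pi^*$ and is absent above, where
\begin{equation}\label{thr}
(m_\pi^*)^2=\frac{1}{f_\pi}\sqrt{\frac Z{2u}}
\left(\frac{\epsilon uT_c}{10\pi}\right)^{5/3}\frac{1+O(\epsilon^{2/3})}{|s|^{2/3}} .
\end{equation}
The error estimate holds because $x$, $y$ and $M^2/T^2$ are all of order $\epsilon^{2/3}$ at the threshold.

Thus $m_\pi^*\propto\epsilon^{5/6}$, which exceeds the upper end of the scaling window by a factor of order $\epsilon^{-2/3}$. Moreover, $N$ does not appear in Eqs.~(\ref{peak}) and (\ref{thr}). A $Z(2)$ or $O(2)$ transition would produce the same peak with the same threshold. A peak that grows as the pion mass is lowered is therefore not in itself evidence of $O(4)$ scaling, contrary to the inference drawn in Ref.~\cite{SFR}.

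For $s>0$ the function $G$ is increasing, and there is exactly one peak throughout $b^3\ll a\ll T^3$. When $a\gg b^{5/3}s^{-2/3}$, fluctuations drop out and Eq.~(\ref{peak}) reduces to the mean-field law
\begin{equation}
\Phi_p=-\tfrac53\,s\,(3a/2s)^{2/5}\propto-m_\pi^{4/5}.
\end{equation}

For either sign of $s$, the slope is irrelevant in the window $b^3\ll a\ll b^{5/3}|s|^{-2/3}$. There $M_p^2=3a/b$ and $y=x/3$ to leading order. Evaluating the second-order terms of Eq.~(\ref{C}) at this point gives the universal law
\begin{equation}\label{univ}
\frac{Y_p-Y_0}{\Delta}=1+\frac23x_p-\frac{9N+10}{18}\,x_p^2+O(x_p^{5/2}),
\end{equation}
where $x_p=(b^3/3a)^{1/2}\propto1/m_\pi$. The peak lies below $T_c$, at
\begin{equation}
T_c-T_p=\frac{3a}{2b\,(dr/dT)}\propto m_\pi^2 .
\end{equation}
It is therefore distinct from the maximum of the chiral susceptibility, which lies above $T_c$ by an amount proportional to $m_\pi^{4/3}$.

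Both signs of $s$ occur already in the QM model. With $\nu=2N_cN_f$, the quark loop is $(\nu T/6\pi)\sum_n[(\omega_n-i\mu)^2+m_q^2]^{3/2}$, where $m_q$ is the constituent mass. Expanding in $m_q$, and keeping the powers of $\mu$ that are needed, we obtain
\begin{align}
-\Omega_0&=\nu\Big(\frac{7\pi^2T^4}{360}+\frac{\mu^2T^2}{12}+\frac{\mu^4}{24\pi^2}\Big),\nonumber\\
Zr&=g^2\nu\Big(\frac{T^2-T_c^2}{12}+\frac{\mu^2}{4\pi^2}\Big),\nonumber\\
Z^2u&=\frac{g^4\nu}{4\pi^2}\Big(L-\ln\frac T{T_c}-\frac{7\zeta(3)\mu^2}{4\pi^2T^2}\Big),\\
Z^3w&=-\frac{7\zeta(3)g^6\nu}{64\pi^4T^2}.\nonumber
\end{align}
The number $L>0$ parametrizes the quartic coupling at $T_c$. Inserting these into Eq.~(\ref{pmf}) yields, for the kurtosis, $Y_0=6/\pi^2$, $\Delta=9/(\pi^2L)$ and
\begin{equation}
s=\frac{2Z}{g^2\nu LT_c^2}\Big[\frac{7\zeta(3)}2-L-\frac{7\zeta(3)}{8L}\Big].
\end{equation}
The slope is positive for $0.27<L<3.94$ and negative outside this interval. In the PQM model, $s$ also contains the descent of the kurtosis from its confined value 9, and is negative when that descent is steep enough.

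We turn to the chiral limit. By Eq.~(\ref{master}), the height of the peak is
\begin{equation}\label{height}
Y_p=Y_0+K_N\Delta,\qquad K_N=\max_r\,\cC\big|_{a=0}.
\end{equation}
The constant $K_N$ depends on neither $\epsilon$ nor the couplings. It is finite for $\alpha<0$, and it exceeds 1 by Eq.~(\ref{C}). The limits $m_\pi\to0$ and $\epsilon\to0$ therefore do not commute. In the QM model, mean-field theory underestimates the peak even as $N_c\to\infty$.

To compute $K_N$ we expand in $1/N$ at fixed $k_G=\pi Nb/4$. We replace the $r$ and $u$ terms of Eq.~(\ref{S3}) by $\Sigma\phi^2/2-(\Sigma-r)^2/4u$, with an auxiliary field $\Sigma$ \cite{BW}. For $r<0$ and $h\to0$ the saddle point is $\Sigma=0$, $\sigma=\sigma_0$.

The massless pion bubble equals $1/(8k)$. The quadratic kernels of $\sigma$ and $\Sigma$ are then $k^2$ and $-1/(2u)-N\epsilon T/(16k)$, and their mixing is $\sigma_0$. The determinant is proportional to $k^2+k_Gk+M^2$. Through order $1/N$, up to terms linear in $r$,
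\begin{equation}
p_3=\frac{r^2}{4u}-\frac{\epsilon T}2\int\!\frac{d^3k}{(2\pi)^3}\ln(k^2+k_Gk+M^2).
\end{equation}
The shift of the critical point does not affect the second derivative, since the leading term is quadratic in $r$. With $z=M^2/k_G^2$ we obtain
\begin{equation}\label{CN}
\cC=1+\frac{16}{\pi^2N}\,I(z),\quad
I(z)=\int_0^\infty\!\!\frac{q^2\,dq}{(q^2+q+z)^2}.
\end{equation}

The integral decreases with $z$, and $I(0)=1$. Above $T_c$, the leading-order gap equation $r=\Sigma+2k_G\sqrt\Sigma/\pi$ gives $\cC=(1+\pi\sqrt\Sigma/k_G)^{-1}$, which decreases with $r$. The maximum is thus at $T_c$, and
\begin{equation}\label{KN}
K_N=1+\frac{16}{\pi^2N}+O(N^{-2}).
\end{equation}

Equation (\ref{CN}) can be checked in two ways. For large $z$ it gives $1+x-Nx^2/2$, in agreement with Eq.~(\ref{C}). For small $z$ one has $I=1+2z\ln z+O(z)$. With the known exponent $\alpha=-1+32/(\pi^2N)$ \cite{Ma}, this logarithm is the expansion of $z-z^{-\alpha}$. Continuing the regular term $z$ to $r>0$, where $\cC\simeq1-\pi^2|z|/4$, gives the amplitude ratio $A_+/A_-=\pi^2/4-1$. This is the known large-$N$ value \cite{AH}.

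For $N=4$, Eq.~(\ref{KN}) gives $K_4\approx1.4$. A second estimate uses the form $\cC=K-(K-1)(1+cx)^{2\alpha}$, which has the correct cusp. Matching $K$ and $c$ to the $x$ and $x^2$ terms of Eq.~(\ref{C}) gives $K=1+(2\alpha-1)/[2\alpha(N+2)]$. This is $1.5$ for $N=4$ and $\alpha\simeq-0.25$. Both numbers are estimates without a controlled error.

At large $N$ the threshold can also be followed into the Ginzburg region. Take $M\sim k_G$, with $y$ and $sM^2$ of order $1/N$. Then $b/M$ in Eq.~(\ref{Phi}) is replaced by the second term of Eq.~(\ref{CN}). Pion loops correct the term $-y$ only at relative order $N^{-1/2}$. For $s<0$ the condition $\Phi'=0$ now has a solution up to
\begin{equation}
3a_*=\max_M\,M^5\Big[\frac{16b}{\pi}\!\int_0^\infty\!\!\frac{k^2\,dk}{(k^2+k_Gk+M^2)^3}-2|s|\Big].
\end{equation}
This reduces to Eq.~(\ref{thr}) when $M_*\gg k_G$.

All of the above holds for the compressibility, with $\Delta_\kappa$ and the slope of $1/R_\kappa$, at any $\mu/T$ on the second-order line. No Taylor expansion in $\mu$ is involved. The dip has position and depth given by Eq.~(\ref{peak}), and for negative slope it disappears at the mass (\ref{thr}). Since $1/R_\kappa=1+R_{4,2}(\mu/T)^2/3+O(\mu^4)$, the thresholds for the dip and for the peak coincide as $\mu\to0$. In the chiral limit the minimum is
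\begin{equation}\label{dip}
R_\kappa^{\rm min}=\frac{n_q}{\mu}\Big[\chi_0+K_4\frac{(\partial_\mu r)^2}{2u}\Big]^{-1},
\end{equation}
where $\chi_0=-\partial_\mu^2\Omega_0$.

If QCD with two massless flavors has a tricritical point, Eq.~(\ref{dip}) applies near it also for $N_c=3$. There $b/T$ is small because $u\to0$. The slope is dominated by $s=w/u^2$, so that $sb^2=wT^2/4\pi^2$. This coupling is marginally irrelevant and falls as $1/\ln(T/b)$ at the scale $b$ \cite{WR}. Up to corrections of that relative size, $R_\kappa^{\rm min}=2un_q/[K_4\,\mu(\partial_\mu r)^2]$, with $u$ taken at the scale $b$. The dip is thus lower than Landau theory predicts by the factor $K_4$.

\section{Conclusions}

We have derived the pion mass dependence of the kurtosis peak and of the compressibility dip in the PQM model, beyond the mean-field approximation. In the chiral limit the peak exceeds the mean-field jump by the universal factor $K_4$. Outside the Ginzburg region the excess falls as $1/m_\pi$, with the coefficients given in Eq.~(\ref{univ}). For a negative mean-field slope the peak disappears at the mass (\ref{thr}), far above the $O(4)$ scaling window. For a positive slope it merges into a mean-field peak whose height decreases as $m_\pi^{4/5}$. The height and the threshold are thereby expressed through mean-field quantities and universal numbers.

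These results are asymptotic expansions in $\epsilon$, and for $K_N$ also in $1/N$. They are not mathematically rigorous theorems. At $N_c=3$, $\mu=0$ and phenomenological couplings, $b$ is of the order of $T$, so we do not claim a numerical value of $m_\pi^*$ for QCD. For a positive slope, any disappearance of the peak occurs at pion masses outside the range treated here. The exponents $5/6$ and $-1$ can be tested by varying the number of fermions in FRG or lattice studies of Yukawa models. A simulation of three-dimensional $O(4)$ theory would fix $K_4$ precisely.

\begin{thebibliography}{99}
\bibitem{EKR} S.~Ejiri, F.~Karsch and K.~Redlich, Phys. Lett. B {\bf 633}, 275 (2006).
\bibitem{SFR} B.~Stoki\'c, B.~Friman and K.~Redlich, Phys. Lett. B {\bf 673}, 192 (2009), arXiv:0809.3129.
\bibitem{SPW} B.-J.~Schaefer, J.~M.~Pawlowski and J.~Wambach, Phys. Rev. D {\bf 76}, 074023 (2007).
\bibitem{vac} V.~Skokov, B.~Friman, E.~Nakano, K.~Redlich and B.-J.~Schaefer, arXiv:1005.3166.
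\bibitem{FRG} V.~Skokov, B.~Stoki\'c, B.~Friman and K.~Redlich, arXiv:1004.2665.
\bibitem{lat} A.~Bazavov {\it et al.}, arXiv:2001.08530.
\bibitem{heavy} M.~Szyma\'nski, P.~M.~Lo, K.~Redlich and C.~Sasaki, arXiv:2605.08543.
\bibitem{FKRS} B.~Friman, F.~Karsch, K.~Redlich and V.~Skokov, arXiv:1103.3511.
\bibitem{EK} J.~Engels and F.~Karsch, Phys. Rev. D {\bf 85}, 094506 (2012).
\bibitem{soft} J.~Braun {\it et al.}, arXiv:2310.19853; see also S.~Yin, arXiv:2603.10260.
\bibitem{KSS} J.~B.~Kogut, M.~A.~Stephanov and C.~G.~Strouthos, Phys. Rev. D {\bf 58}, 096001 (1998).
\bibitem{ATFR} G.~A.~Alm\'asi, W.~Tarnowski, B.~Friman and K.~Redlich, arXiv:1605.05423.
\bibitem{BB} C.~Bagnuls and C.~Bervillier, arXiv:hep-th/0112209.
\bibitem{SLD} M.~Str\"osser, S.~A.~Larin and V.~Dohm, arXiv:cond-mat/9806103.
\bibitem{BW} E.~Br\'ezin and D.~J.~Wallace, Phys. Rev. B {\bf 7}, 1967 (1973).
\bibitem{Ma} S.~Ma, Phys. Rev. A {\bf 7}, 2172 (1973).
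\bibitem{AH} R.~Abe and S.~Hikami, Prog. Theor. Phys. {\bf 54}, 1693 (1975); A.~Pelissetto and E.~Vicari, Phys. Rep. {\bf 368}, 549 (2002).
\bibitem{DR} K.~Farakos, K.~Kajantie, K.~Rummukainen and M.~Shaposhnikov, Nucl. Phys. B {\bf 425}, 67 (1994); E.~Braaten and A.~Nieto, Phys. Rev. D {\bf 51}, 6990 (1995).
\bibitem{HL} P.~Hasenfratz and H.~Leutwyler, Nucl. Phys. B {\bf 343}, 241 (1990).
\bibitem{WR} F.~J.~Wegner and E.~K.~Riedel, Phys. Rev. B {\bf 7}, 248 (1973).
\end{thebibliography}

\end{document}
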